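\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\pat}[2]{\operatorname{pat}(#1,#2)}
\newcommand{\re}{\operatorname{Re}}

\title{A Frankl--R\"odl theorem for a single forbidden pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{pattern} of two sets $A,B\subset[n]$ is obtained by reading $A\triangle B$ from left to right, writing $+$ for each element of $A$ and $-$ for each element of $B$. Karpas and Long asked how small a family can be forced to be by forbidding one balanced pattern, and in particular whether its density can be forced to be superpolynomially small.

We show that one pattern can force exponentially small density. If $Z_d$ consists of the first $2d$ signs of ${+}{-}{-}{+}{+}{-}{-}{+}\cdots$, then for $k\le n/2$ every $Z_d$-free subfamily of $\binom{[n]}k$ has density at most $(Cd/k)^{cd}$. In the middle layer no pattern of the same order does better, apart from the absolute constants $c$ and $C$. More generally, every balanced pattern extends to a periodic pattern which forces $|\A|\le(2-\gamma)^n$. We also show that such a bound is possible only if the partial sums of the pattern change sign at bounded intervals.
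\end{abstract}

\section{Introduction}

A recurring theme in extremal set theory is that one restriction on pairs of sets can force a family to be very small. The best known example is the theorem of Frankl and R\"odl \cite{FR}: for every $\epsilon>0$ there is $\gamma>0$ such that, if $\epsilon n\le t\le(1/2-\epsilon)n$ and no two members of $\A\subset{\cal P}[n]$ meet in exactly $t$ points, then $|\A|\le(2-\gamma)^n$. See \cite{FW} for an algebraic predecessor and \cite{KeL} for a different proof.

Karpas and Long \cite{KL} introduced a much weaker restriction, which uses the order of the ground set. If $A\triangle B=\{j_1<\dots<j_t\}$, let $\pat AB\in\{+,-\}^t$ be the word whose $i$th sign is $+$ when $j_i\in A$ and $-$ when $j_i\in B$. A word, or \emph{pattern}, is \emph{$d$-balanced} if it has $d$ signs of each kind. A family is \emph{$P$-free} if it has no members $A,B$ with $\pat AB=P$. An unbalanced pattern can be avoided by half of all sets, while a balanced pattern occurs only between sets of equal size. The quantity of interest is therefore
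\[
\delta(n,k,P):=\max\Big\{|\A|\Big/\binom nk:\ \A\subset\binom{[n]}k\text{ is $P$-free}\Big\}
\]
for balanced $P$. By taking complements we may assume $2k\le n$. Note that forbidding the intersection size $k-d$ amounts to forbidding all $\binom{2d}d$ of the $d$-balanced patterns at once.

The main theorem of \cite{KL} gives, for each $d$, constants $a_d,c_d>0$ such that
\begin{equation}\label{eq:KL}
\delta(n,k,P)\le a_dk^{-c_d}\qquad\text{for all $d$-balanced $P$ and all $2k\le n$}.
\end{equation}
The strongest bound proved there is $O(d^2/k)$, for the pattern made of $d$ plus signs and then $d$ minus signs. With the Frankl--R\"odl theorem in view, Karpas and Long asked for the value of $\min_P\delta(n,k,P)$, and whether some sequence of patterns has $\delta(n,n/2,P)=n^{-\omega(1)}$.

Our first result shows that the minimum in the middle layer is exponentially small. Given a nonempty balanced pattern $w$, let $\overline w$ be obtained by changing every sign, and let
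\[
Z_q(w):=w\,\overline w\,w\,\overline w\cdots\qquad(q\text{ factors}).
\]
We call these patterns \emph{antiperiodic}. The simplest is the \emph{zigzag pattern} $Z_d:=Z_d({+}{-})$, which is $d$-balanced. For example, $Z_3={+}{-}{-}{+}{+}{-}$.

\begin{thm}\label{thm:zigzag}
There are absolute constants $c,C>0$ such that for all $d,k,n\in\mathbb N$ with $2k\le n$,
\[
\delta(n,k,Z_d)\le\Big(\frac{Cd}{k}\Big)^{cd}.
\]
\end{thm}

For any $d$-balanced $P$ and $n\ge4d$, choosing sets greedily gives $\delta(n,k,P)\ge(1+\binom n{2d})^{-1}\ge(d/n)^{3d}$. So for some absolute $c'>0$, uniformly for even $n$ and $1\le d\le c'n$,
\[
\min_{P\ d\text{-balanced}}\delta(n,n/2,P)=(d/n)^{\Theta(d)},
\qquad\text{and}\qquad
\min_{P}\delta(n,n/2,P)=2^{-\Theta(n)}.
\]
Up to the constant in the exponent, forbidding the one pattern $Z_d$ is as strong as forbidding every nonempty symmetric difference of size at most $2d$.

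Our second result shows that exponential decay holds whichever balanced pattern we start from.

\begin{thm}\label{thm:anti}
For every nonempty balanced pattern $w$ and every $\alpha>0$ there is $C=C(w,\alpha)$ such that for all $q,k,n\in\mathbb N$ with $Cq\le k\le n/2$,
\[
\delta(n,k,Z_q(w))\le\alpha^q.
\]
\end{thm}

Apply this with $\alpha=1/2$ to the layers between $n/4$ and $3n/4$, and bound the other layers by Chernoff's inequality. We find $c_w>0$ such that, for $q\le c_wn$, every $Z_q(w)$-free family $\A\subset{\cal P}[n]$ satisfies
\[
|\A|\le\big(2^{-q}+2e^{-n/8}\big)2^n.
\]
When $q$ is linear in $n$ this is a bound of Frankl--R\"odl type.

Some hypothesis on the pattern is needed. Regard the signs of $P$ as $\pm1$ and let $\sigma_j$ be the sum of the first $j$ of them. Cut $P$ after each position $j$ with $\sigma_{j-1}\sigma_{j+1}<0$, and call the resulting pieces \emph{arches}. Thus $Z_d$ has $d$ arches of length two, whereas the interval and alternating patterns studied in \cite{KL} have only one arch.

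\begin{thm}\label{thm:lower}
There is an absolute constant $C$ such that, if a balanced pattern $P$ has $s$ arches and the longest has length $t$, then for $k,n\in\mathbb N$ with $2k\le n$,
\[
\delta(n,k,P)\ge\exp\Big(-C\min\Big\{s\log^2n,\ \frac{n\log t}t\Big\}\Big).
\]
\end{thm}

In particular, a sequence of patterns can force exponentially small density only if its arches have bounded length.

Let us describe the difficulty in Theorems \ref{thm:zigzag} and \ref{thm:anti}. It is natural to cut $[n]$ into blocks of bounded length, assign a piece of the pattern to each, and look for sets which in every block either agree or form the assigned piece. This cannot work. A signed sum of the lexicographic ranks in the blocks strictly increases along every such pair, and this sum has a level set of density $\Omega(1/n)$. The role of a block must therefore depend on what happens elsewhere. In our proof a block carries $w$ or $\overline w$ according to the parity of the number of blocks used before it. The relevant eigenvalues are then governed by products of non-commuting $2\times2$ matrices, whose entries can change sign. We control the signs by giving extra weight to pairs of sets which agree on long intervals.

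Several ingredients have well-known sources. The overall scheme is the eigenvalue method of Hoffman, Delsarte and Lov\'asz (see \cite{Lov}). Our weights exploit the `one big jump' property of heavy-tailed distributions (see \cite{CNW}). The matrix products are handled by contraction of a complex cone, in the spirit of \cite{Rugh}, and we pass from a zero-free region to a single coefficient as in local limit theorems (see \cite{JPSS}). Theorem \ref{thm:lower} uses power sums as in \cite{GS}, extending the use of the sum of a set in \cite{KL}.

\vspace{2mm}
\textbf{Notation:} We write $[n]=\{1,\dots,n\}$, ${\cal P}[n]$ for its power set, and $[z^q]p(z)$ for the coefficient of $z^q$ in $p$. Matrix norms are Euclidean operator norms, $I$ is the identity, and $J$ is the orthogonal projection onto the constant vectors. We write $X\preceq Y$ if $Y-X$ is positive semidefinite. Matrix products are taken in increasing order of the index. Constants implied by $O(\cdot)$ are absolute.

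\section{Alternating products}

In this section we prove the inequality behind both upper bounds. It involves a small absolute constant $\kappa>0$, fixed below. For $b\in\mathbb N$ let
\[
\Omega_b:=\big\{f\in\mathbb C:\ |f-\mu|\le\kappa(\mu+1/b)\text{ for some }\mu\in[0,1]\big\}.
\]

\begin{prop}\label{prop:key}
There are absolute constants $\kappa\in(0,10^{-3})$, $C_0$ and $q_0$ with the following property. Let $q\ge q_0$, $b\in\mathbb N$ and $m=qb$. Then there are weights $c_S\ge\kappa^{q+1}$, for $S\in\binom{[m]}q$, such that
\[
G(f_1,\dots,f_m):=\sum_{S=\{i_1<\dots<i_q\}}c_S\,\re\big(f_{i_1}\overline{f_{i_2}}f_{i_3}\overline{f_{i_4}}\cdots\big)\ge-C_0^q
\]
for all $f_1,\dots,f_m\in\Omega_b$.
\end{prop}

The point is that the lower bound does not depend on $b$, while
\begin{equation}\label{eq:top}
G(1,\dots,1)\ge\kappa^{q+1}\binom{qb}q\ge\kappa^{q+1}b^q.
\end{equation}
We begin with a positivity lemma for matrix products. Let $D=\operatorname{diag}(1,-1)$.

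\begin{lem}\label{lem:positive}
There are absolute constants $\epsilon\in(0,1/10)$ and $q_0$ such that the following holds for $q\ge q_0$. Let
\[
M(z)=\prod_{l=1}^N\big(I+z\mu_lD+E_l(z)\big),
\]
where $\mu_l\in[0,1]$ and $E_l$ is a $2\times2$ matrix of real polynomials with $\|E_l(z)\|\le e_l|z|$ for complex $|z|\le1$. Suppose that
\begin{enumerate}[(i)]
\item $\sum_{l\in X}e_l\le\epsilon\big(1+\sum_{l\in X}\mu_l\big)$ for every interval $X\subset[N]$;
\item $M_{22}(z)=M_{11}(-z)$;
\item $\mu:=\sum_l\mu_l\ge q/\epsilon$.
\end{enumerate}
Then $[z^q]M_{11}(z)>0$.
\end{lem}

\begin{proof}
We take $\epsilon$ sufficiently small, and then $q_0$ sufficiently large in terms of $\epsilon$. The implied constants below depend on neither. Put $r=q/\mu\le\epsilon$. By (i) we have $e_l\le2\epsilon$ for all $l$, and
\begin{equation}\label{eq:errors}
\sum_l\big(\mu_l|z|^2+e_l|z|\big)=O(\epsilon q)\qquad\text{for }|z|\le2r.
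\end{equation}
The $l$th factor has norm at most $\exp(\mu_l|\re z|+\mu_l|z|^2+e_l|z|)$, so
\begin{equation}\label{eq:norm}
\|M(z)\|\le\exp\big(\mu|\re z|+O(\epsilon q)\big)\qquad\text{for }|z|\le2r.
\end{equation}
Let $\Phi(z)=M_{11}(z)+(-1)^qM_{22}(z)$. By Cauchy's formula and (ii), for every $\rho>0$,
\begin{equation}\label{eq:cauchy}
[z^q]M_{11}(z)=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\Phi(\rho e^{i\theta})(\rho e^{i\theta})^{-q}\,d\theta.
\end{equation}

\textbf{Claim:} On the region $r/2<|z|<2r$, $|\arg z|<\pi/3$ we have $\Phi(z)=\exp(\mu z+g(z))$, where $g$ is analytic, is real for real $z$, and satisfies $|g(z)|=O(\epsilon q)$.

\vspace{1mm}
Fix $z$ in this region and a complex number $t_0$ with $|t_0|\le1/2$. We multiply the row vector $(1,t_0)$ by the factors of $M(z)$ in turn, writing
\[
(1,t_{l-1})\big(I+z\mu_lD+E_l(z)\big)=\lambda_l\cdot(1,t_l).
\]
Provided $|t_{l-1}|\le1$, we have
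\begin{equation}\label{eq:step}
\lambda_l=1+z\mu_l+O(e_l|z|)\ne0,\qquad t_l=\frac{1-z\mu_l}{1+z\mu_l}\,t_{l-1}+O(e_l|z|).
\end{equation}
Since $\re z\ge|z|/2$ and $|z|\le2\epsilon$, the fraction has modulus at most $e^{-\mu_l|z|/2}$. So if $|t_0|,\dots,|t_{l-1}|\le1$ then
\[
|t_l|\le|t_0|e^{-(\mu_1+\dots+\mu_l)|z|/2}+O\Big(|z|\sum_{j\le l}e_j\,e^{-(\mu_{j+1}+\dots+\mu_l)|z|/2}\Big).
\]
Group the indices $j$ by the integer part $u$ of $\mu_{j+1}+\dots+\mu_l$. Each group is an interval on which $\sum\mu_j\le2$, and hence $\sum e_j\le3\epsilon$ by (i). The error term is therefore $O(\epsilon|z|\sum_{u\ge0}e^{-u|z|/2})=O(\epsilon)$. By induction $|t_l|\le1$ for all $l$, and moreover $|t_N|\le e^{-q/4}+O(\epsilon)=O(\epsilon)$.

We have shown that, whenever $|t_0|\le1/2$,
\[
M_{11}+t_0M_{21}=\prod_l\lambda_l\ne0\qquad\text{and}\qquad\Big|\frac{M_{12}+t_0M_{22}}{M_{11}+t_0M_{21}}\Big|=O(\epsilon).
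\]
The first statement gives $|M_{21}|<2|M_{11}|$. The second, with $t_0=\pm1/2$, then gives $|M_{22}|=O(\epsilon)|M_{11}|$. Now take $t_0=0$, so that
\[
\Phi=\big(1+(-1)^qM_{22}/M_{11}\big)\prod_l\lambda_l.
\]
Each factor is analytic in $z$, real for real $z$, and within $O(\epsilon)$ of $1$. Summing their principal logarithms and using \eqref{eq:errors} and \eqref{eq:step} proves the claim.

\vspace{1mm}
It remains to estimate \eqref{eq:cauchy}. For complex $|s|\le2/3$ the claim gives
\[
\Phi(re^s)(re^s)^{-q}=r^{-q}e^{q\phi(s)},\qquad\phi(s)=e^s-s+O(\epsilon),
\]
where $\phi$ is analytic and real on the real axis. By Cauchy's estimates, on $|s|\le1/2$ the first three derivatives of $\phi$ are within $O(\epsilon)$ of those of $e^s-s$. Hence there is a real $s_0=O(\epsilon)$ with $\phi'(s_0)=0$, and both $\phi(s_0)$ and $\phi''(s_0)$ are $1+O(\epsilon)$.

Take $\rho=re^{s_0}$ in \eqref{eq:cauchy}, and let $\psi(\theta)$ be the integrand divided by the positive number $r^{-q}e^{q\phi(s_0)}$. For $1/4\le|\theta|\le\pi/2$, \eqref{eq:norm} gives
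\[
|\psi(\theta)|\le2\exp\big(q(\cos\theta-1+O(\epsilon))\big)\le2e^{-q/50}.
\]
For $|\theta|\le1/4$ we have $\re\phi''(s_0+i\theta)\ge1/2$, and so $|\psi(\theta)|\le e^{-q\theta^2/4}$. For $|\theta|\le q^{-2/5}$, Taylor's theorem gives $\psi(\theta)=(1+O(q^{-1/5}))e^{-q\phi''(s_0)\theta^2/2}$. Together these yield
\[
\int_{-\pi/2}^{\pi/2}\psi(\theta)\,d\theta=\big(1+O(q^{-1/5})\big)\sqrt{\frac{2\pi}{q\phi''(s_0)}}.
\]
The coefficient in \eqref{eq:cauchy} is real, so it is positive for $q\ge q_0$.
\end{proof}

For the product naturally associated with $f_1,\dots,f_m$, condition (i) fails on long stretches where the $f_i$ are close to zero. The weights are designed so that such a stretch contributes an error $O(\kappa)$, however long it is.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Take $\epsilon$ and $q_0$ from Lemma \ref{lem:positive} and let $\kappa=\epsilon/202$. For $g\in\mathbb N$ put $\omega(g)=\kappa/g^2$. Since one of $h$ and $g-h$ is at least $g/2$,
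\begin{equation}\label{eq:jump}
\sum_{0<h<g}\omega(h)\omega(g-h)\le\frac{8\kappa^2}{g^2}\sum_{h\ge1}\frac1{h^2}\le14\kappa\,\omega(g).
\end{equation}
Given integers $u<v$ and a set $Y$ of integers strictly between them, let $W_{u,v}(Y)$ be the product of $\omega(g)$ over the $|Y|+1$ differences $g$ between consecutive elements of $Y\cup\{u,v\}$. Iterating \eqref{eq:jump} gives
\begin{equation}\label{eq:jumps}
\sum_{|Y|=y}W_{u,v}(Y)\le(14\kappa)^y\,W_{u,v}(\emptyset).
\end{equation}
For $X\subset[q]$ write $W(X)=W_{0,q+1}(X)$. Then $\sum_XW(X)\le1$ by \eqref{eq:jumps}.

Partition $[m]$ into consecutive intervals $\Lambda_1,\dots,\Lambda_q$ of length $b$. We define $c_S$ to be the sum of $W(X)$ over all $X\subset[q]$ with $S\subset\bigcup_{j\in X}\Lambda_j$. In particular $c_S\ge W([q])=\kappa^{q+1}$.

Now let $f_1,\dots,f_m\in\Omega_b$, and choose $\mu_i\in[0,1]$ with $|f_i-\mu_i|\le\kappa(\mu_i+1/b)$. Put
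\[
F_i=\begin{pmatrix}\re f_i&\operatorname{Im}f_i\\ \operatorname{Im}f_i&-\re f_i\end{pmatrix},\qquad
T_j(z)=\prod_{i\in\Lambda_j}(I+zF_i),\qquad T_X(z)=\prod_{j\in X}T_j(z).
\]
The matrix $F_i$ represents the map $v\mapsto f_i\overline v$ on $\mathbb C=\mathbb R^2$. Thus $\|F_i\|=|f_i|$ and $\|F_i-\mu_iD\|=|f_i-\mu_i|$, and for every $p\ge0$,
\begin{equation}\label{eq:entries}
(F_{i_1}\cdots F_{i_p})_{11}=\re\big(f_{i_1}\overline{f_{i_2}}f_{i_3}\cdots\big)=(-1)^p(F_{i_1}\cdots F_{i_p})_{22}.
\end{equation}
Consequently
\begin{equation}\label{eq:G}
G(f_1,\dots,f_m)=[z^q]\sum_{X\subset[q]}W(X)\,T_X(z)_{11}.
\end{equation}

Call $j\in[q]$ \emph{heavy} if $\sum_{i\in\Lambda_j}\mu_i\ge1$, and \emph{light} otherwise. We group the sets $X$ according to their set $H=\{h_1<\dots<h_p\}$ of heavy elements. Fix $H$, put $h_0=0$ and $h_{p+1}=q+1$, and for $0\le a\le p$ let
\[
R_a(z)=\frac{\sum_YW_{h_a,h_{a+1}}(Y)\,T_Y(z)}{\sum_YW_{h_a,h_{a+1}}(Y)},
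\]
where $Y$ runs over all sets of light indices strictly between $h_a$ and $h_{a+1}$. The sum of $W(X)T_X$ over the group equals $W_HM$, where $W_H$ is the total weight of the group and
\[
M=R_0T_{h_1}R_1\cdots T_{h_p}R_p.
\]
As $\sum_HW_H\le1$, by \eqref{eq:G} it is enough to show that $[z^q]M_{11}\ge-C_0^q$.

If $j$ is light then $\sum_{i\in\Lambda_j}|f_i|\le1+2\kappa\le2$. So for $|z|\le1$ and a set $Y$ of $y$ light indices, $\|T_Y(z)-I\|\le e^{2y|z|}-1\le e^{2y}|z|$. Since $T_\emptyset=I$, \eqref{eq:jumps} gives
\[
\|R_a(z)-I\|\le|z|\sum_{y\ge1}(14e^2\kappa)^y\le200\kappa|z|.
\]
We now view $M$ as a product of the kind in Lemma \ref{lem:positive}. Each $R_a$ is one factor, with parameters $(\mu_l,e_l)=(0,200\kappa)$. Each $T_h$ supplies $b$ factors $I+zF_i$, with parameters $(\mu_i,\kappa(\mu_i+1/b))$.

Consider an interval of factors which contains exactly $t$ of the matrices $T_h$ in full. It meets at most $t+2$ of the $T_h$ and contains at most $t+1$ of the $R_a$. Since each $h\in H$ is heavy, on this interval we have $\sum\mu_l\ge t$, and so
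\[
\sum e_l\le\kappa\sum\mu_l+\kappa(t+2)+200\kappa(t+1)\le\epsilon\Big(1+\sum\mu_l\Big).
\]
This is condition (i). Condition (ii) follows from \eqref{eq:entries} by linearity. If the sum $\mu$ of all the $\mu_l$ is at least $q/\epsilon$, the lemma gives $[z^q]M_{11}>0$. Otherwise
\[
\big|[z^q]M_{11}\big|\le\max_{|z|=1}\|M(z)\|\le e^{\mu+\epsilon(1+\mu)}\le e^{3q/\epsilon}.
\]
The proposition follows with $C_0=e^{3/\epsilon}$.
\end{proof}

\section{Zigzag patterns}

In this section we prove Theorem \ref{thm:zigzag}. We use the following case of \cite[Proposition 2.1]{KL}, which follows by averaging over copies of the middle layer of ${\cal P}[2l]$ in $\binom{[n]}k$:
\begin{equation}\label{eq:mono}
\delta(n,k,P)\le\delta(2l,l,P)\qquad\text{whenever }l\le k\le n/2.
\end{equation}

The next definition allows us to substitute matrices for the numbers $f_i$ in Proposition \ref{prop:key}. Let $w$ be a nonempty balanced pattern. A nonempty family $\Gamma$ of subsets of $[\ell]$, all of the same size, is a \emph{$b$-gadget for $w$} if there are finitely many numbers $f_0,f_1,\ldots\in\Omega_b$ and positive semidefinite matrices $Q_0,Q_1,\dots$ on $\mathbb C^\Gamma$ such that
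\begin{enumerate}[(a)]
\item $\sum_aQ_a=I$;
\item $f_0=1$ and $Q_0\succeq\frac b{b+1}J$;
\item the matrix $U=\sum_af_aQ_a$ has $U(A,B)=0$ unless $\pat AB=w$.
\end{enumerate}
We regard $\Gamma^m$ as a family of subsets of $[m\ell]$ by placing $m$ copies of $[\ell]$ side by side.

\begin{lem}\label{lem:hoffman}
There is an absolute constant $C_1$ such that, if $\Gamma$ is a $b$-gadget for $w$, $q\ge q_0$ and $m=qb$, then every $Z_q(w)$-free family $\A\subset\Gamma^m$ has $|\A|\le(C_1/b)^q|\Gamma|^m$.
\end{lem}

\begin{proof}
For $S=\{i_1<\dots<i_q\}\subset[m]$, let $U_S$ be the $m$-fold tensor product with $U$ in positions $i_1,i_3,\dots$, with $U^*$ in positions $i_2,i_4,\dots$, and with $I$ elsewhere. By (c), $U_S(A,B)=0$ unless $\pat AB=Z_q(w)$. So if $x$ is the indicator vector of $\A$ and
\[
K=\frac12\sum_Sc_S(U_S+U_S^*),
\]
then $x^*Kx=0$. Substituting $U=\sum f_aQ_a$, $U^*=\sum\overline{f_a}Q_a$ and $I=\sum Q_a$ gives
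\[
K+C_0^qI=\sum_{a_1,\dots,a_m}\big(G(f_{a_1},\dots,f_{a_m})+C_0^q\big)\,Q_{a_1}\otimes\dots\otimes Q_{a_m}.
\]
By Proposition \ref{prop:key} every term is positive semidefinite. Keep only the term with $a_1=\dots=a_m=0$. By (b), \eqref{eq:top} and the inequality $(b/(b+1))^m\ge e^{-q}$, we get $K+C_0^qI\succeq\kappa^{q+1}(b/e)^qJ$. Evaluating at $x$ gives
\[
C_0^q|\A|\ge\kappa^{q+1}(b/e)^q\,\frac{|\A|^2}{|\Gamma|^m},
\]
and we may take $C_1=eC_0/\kappa^2$.
\end{proof}

For the pattern ${+}{-}$ there is a gadget of polynomial size.

\begin{lem}\label{lem:singletons}
Let $N=\lceil(4b/\kappa)^{2/\kappa}\rceil$ and $L=bN^2$. Then $\Gamma=\{\{1\},\dots,\{L\}\}$ is a $b$-gadget for ${+}{-}$.
\end{lem}

\begin{proof}
For $|\zeta|<1$ let $g(\zeta)=(1-\zeta)^{-\kappa/2}=\sum_{j\ge0}g_j\zeta^j$. Then $0<g_j\le1$ and $|\arg g(\zeta)|\le\kappa$. Put $\rho=1-1/N$ and $R=g(\rho)=N^{\kappa/2}\ge4b/\kappa$, and define
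\[
p(\zeta)=\sum_{j=1}^{N^2}g_j\rho^j\zeta^j,\qquad f(\zeta)=\frac{p(\zeta)}{p(1)}.
\]
Let $|\zeta|=1$. We have $|p(\zeta)-g(\rho\zeta)|\le1+N\rho^{N^2}\le2$. In particular $|p(1)-R|\le2$, and since $|p(\zeta)|\le p(1)$ this gives $|f(\zeta)-p(\zeta)/R|\le2/R$. Taking $\mu=|g(\rho\zeta)|/R\in[0,1]$, we obtain
\[
|f(\zeta)-\mu|\le\frac4R+\Big|\frac{g(\rho\zeta)}R-\mu\Big|\le\frac\kappa b+\kappa\mu.
\]
Thus $f$ maps the unit circle into $\Omega_b$, and $f(1)=1$.

Let $L'=L+N^2$ and let $\xi$ be a primitive $L'$th root of unity. For $0\le a<L'$ set $f_a=f(\xi^a)$ and $Q_a(x,y)=\xi^{a(x-y)}/L'$, where $x,y\in[L]$. These matrices are positive semidefinite and sum to $I$, and $Q_0=(L/L')J=\frac b{b+1}J$. Finally, $U(x,y)$ vanishes unless $y-x$ is congruent modulo $L'$ to one of $1,\dots,N^2$. As $|y-x|<L$, this forces $x<y$, that is, $\pat{\{x\}}{\{y\}}={+}{-}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zigzag}]
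The statement is trivial when $Cd\ge k$, and it remains true if $C$ is increased or $c$ is decreased. The finitely many cases $d<q_0$ therefore follow from \eqref{eq:KL}, and we assume $d\ge q_0$.

Let $b\ge2$, take $L$ and $\Gamma$ from Lemma \ref{lem:singletons}, and put $m=db$ and $l=2mL$. We first bound $\delta(2l,l,Z_d)$. Let $\A\subset\binom{[2l]}l$ be $Z_d$-free, and cut $[2l]$ into $2m$ intervals of length $2L$. Divide $\binom{[2l]}l$ into classes according to the sizes of the intersections with these intervals. Call a class \emph{good} if at least $m$ of the sizes differ from both $0$ and $2L$. Since $\binom{2l}l\ge4^l/(2l+1)$ and $L\ge5$, the proportion of $\binom{[2l]}l$ outside good classes is at most
\[
(4mL+1)\binom{2m}m2^{(1-2L)m}\le2^{-m}.
\]

Call a family of $L$ sets a \emph{line} if it has the form $\{T\cup\{x\}:x\in X\}$ with $X\cap T=\emptyset$, or $\{T\setminus\{x\}:x\in X\}$ with $X\subset T$. A line can be listed as $A_1,\dots,A_L$ so that $\pat{A_i}{A_j}={+}{-}$ whenever $i<j$: take $x$ increasing in the first case and decreasing in the second. For $0<a<2L$, the $a$-subsets of an interval of length $2L$ contain a line, of the first kind if $a\le L$ and of the second kind otherwise.

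Hence each good class contains a product of $m$ lines in distinct intervals, with a fixed set in the other intervals. Such a product has the same patterns as $\Gamma^m$, so $\A$ has density at most $(C_1/b)^d$ in it, by Lemma \ref{lem:hoffman}. Now permute each interval independently and uniformly at random. The image is again such a product, and the image of each member is uniformly distributed on the class. So $\A$ has density at most $(C_1/b)^d$ in every good class, and
\[
\delta(2l,l,Z_d)\le(C_1/b)^d+2^{-bd}\le\big((C_1+1)/b\big)^d.
\]

There is an absolute constant $C_2$ such that $l=2dbL\le db^{C_2}$ for all $b\ge2$. We may assume $k/d\ge2^{C_2}$, and we choose $b=\lfloor(k/d)^{1/C_2}\rfloor$. Then $l\le k$, so \eqref{eq:mono} gives
\[
\delta(n,k,Z_d)\le\big(2(C_1+1)(d/k)^{1/C_2}\big)^d,
\]
as required.
\end{proof}

\section{Antiperiodic patterns}

To prove Theorem \ref{thm:anti} we need gadgets for all balanced patterns. These come from the following approximation lemma.

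\begin{lem}\label{lem:approx}
Let $w$ be a balanced pattern, possibly empty, and let $\eta>0$. There are a nonempty family $\Gamma$ of equal-sized subsets of some $[\ell]$ and real matrices $V,\Pi$ indexed by $\Gamma$ such that
\begin{enumerate}[(i)]
\item $V(A,B)=0$ unless $\pat AB=w$;
\item $0\preceq\Pi\preceq I$, and $\Pi$ fixes the constant vectors;
\item $\|V-\Pi\|\le\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the length of $w$, for all $\eta$ simultaneously. For the empty pattern take $\Gamma=\{\emptyset\}$ and $V=\Pi=I$. If $w$ is the concatenation of two shorter balanced patterns, place their families side by side and take tensor products. If each has error $\eta'$, the product has error at most $2\eta'+\eta'^2$.

Otherwise no proper nonempty initial segment of $w$ is balanced, so the first and last signs of $w$ differ. Transposing $V$ replaces $w$ by $\overline w$, so we may assume that $w={+}w'{-}$ with $w'$ balanced. Take $\Gamma',V',\Pi'$ for $w'$, with error $\eta'\le1$.

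Arrange $2^r$ points in a row, and insert a copy of the ground set of $\Gamma'$ between each two consecutive points. Let $\Gamma$ consist of all sets formed from one of the $2^r$ points and one member of $\Gamma'$ in every copy. Thus $\mathbb R^\Gamma$ is the tensor product of $\mathbb R^{2^r}$ with $2^r-1$ copies of $\mathbb R^{\Gamma'}$.

Let $v$ run over the dyadic intervals of the row of sizes $2,4,\dots,2^r$. There is one copy of $\Gamma'$ between the two halves of $v$. Let $V'_v$ and $\Pi'_v$ act as $V'$ and $\Pi'$ on this copy and as the identity on the others. Let $u_v\in\mathbb R^{2^r}$ be the indicator of $v$ scaled to unit length, and obtain the Haar vector $h_v$ from $u_v$ by changing its sign on the right half of $v$. Define
\[
V=\frac1r\sum_v(u_v+h_v)(u_v-h_v)^T\otimes V'_v,\qquad
\Pi=\frac1r\sum_vu_vu_v^T\otimes\Pi'_v.
\]
The vector $u_v+h_v$ is supported on the left half of $v$ and $u_v-h_v$ on the right half, which gives (i). The intervals of any one size partition the row, so the sum of $u_vu_v^T\otimes\Pi'_v$ over these intervals satisfies (ii). Hence so does the average $\Pi$.

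For (iii), write
\[
V-\Pi=\frac1r\sum_vu_vu_v^T\otimes(V'_v-\Pi'_v)+\frac1r\sum_v\big(h_vu_v^T-u_vh_v^T-h_vh_v^T\big)\otimes V'_v.
\]
The $u_v$ of each size are orthonormal, so the first term has norm at most $\eta'$. The $h_v$ of all sizes together are orthonormal. Thus every unit vector $x\in\mathbb R^\Gamma$ satisfies
\[
\sum_v\|(u_v^T\otimes I)x\|^2\le r,\qquad\sum_v\|(h_v^T\otimes I)x\|^2\le1.
\]
By Cauchy--Schwarz and $\|V'\|\le2$, each of the three sums making up the second term has norm at most $2\sqrt r$ before division by $r$. So $\|V-\Pi\|\le\eta'+6/\sqrt r$, which is at most $\eta$ for suitable $\eta'$ and $r$.
\end{proof}

\begin{lem}\label{lem:gadget}
Every nonempty balanced pattern has a $b$-gadget for every $b\in\mathbb N$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:approx} with $\eta=\kappa/(2b^2)$. Write $V-\Pi=H_1+iH_2$, where $H_1$ and $H_2$ are Hermitian of norm at most $\eta$, and let $\tau=b/(b+1)$. Take the six pairs $(f_a,Q_a)$ to be
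\begin{gather*}
(1,\ \tau\Pi),\qquad(0,\ \tau(I-\Pi)),\\
\Big(\pm2b\eta,\ \frac{1-\tau}4\big(I\pm H_1/\eta\big)\Big),\qquad
\Big(\pm2ib\eta,\ \frac{1-\tau}4\big(I\pm H_2/\eta\big)\Big).
\end{gather*}
As $2b\eta=\kappa/b$, all six numbers lie in $\Omega_b$. The matrices are positive semidefinite and sum to $I$, and $\tau\Pi\succeq\tau J$ by (ii). Finally, $\sum_af_aQ_a=\tau\Pi+b(1-\tau)(H_1+iH_2)=\tau V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anti}]
Choose $b$ so that $C_1/b$ and $e^{-b}$ are both at most $\alpha/2$, and let $\Gamma\subset{\cal P}[\ell]$ be a $b$-gadget for $w$. By \eqref{eq:KL} we may assume that $q$ is large in terms of $w$ and $\alpha$. Put $m=qb$ and $l=2^{\ell+3}\ell m$. Since $l/q$ depends only on $w$ and $\alpha$, by \eqref{eq:mono} it suffices to show that $\delta(2l,l,Z_q(w))\le\alpha^q$.

Cut $[2l]$ into $2^{\ell+4}m$ intervals of length $\ell$. Call a set \emph{good} if in at least $m$ of these intervals it is a translate of a member of $\Gamma$. For a uniformly random subset of $[2l]$, the number of such intervals is binomial with mean at least $16m$. By Chernoff's inequality, the proportion of $\binom{[2l]}l$ which is not good is at most $(2l+1)e^{-2m}\le e^{-m}\le(\alpha/2)^q$.

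Classify the good sets in $\binom{[2l]}l$ by the positions of their first $m$ such intervals and by their elements outside those intervals. Since the members of $\Gamma$ have equal size, each class is a full copy of $\Gamma^m$. By Lemma \ref{lem:hoffman}, a $Z_q(w)$-free family has density at most $(\alpha/2)^q$ in each class. Its density in $\binom{[2l]}l$ is therefore at most $2(\alpha/2)^q\le\alpha^q$.
\end{proof}

\section{Patterns with few or long arches}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume that $P$ has length at most $n$. We give two colourings of $\binom{[n]}k$ in which every colour class is $P$-free. The theorem then follows by taking a largest class. Suppose that $\pat AB=P$, and let $h(i)=|A\cap[i]|-|B\cap[i]|$. As $i$ increases, $h$ runs through the partial sums of $P$.

For the first colouring, cut $[n]$ into intervals of length $t/2$, the last possibly shorter. Colour a set by recording the size and the sum of its intersection with each interval. There are at most $4n/t$ intervals and at most $t^3$ possibilities in each, so we use $\exp(O(n\log t/t))$ colours.

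Let $j_1<\dots<j_t$ be the positions of a longest arch, and let $X$ be the interval containing $j_{t/2}$. Then $X\subset[j_1,j_t]$, so $h$ does not take both signs on $X$. If $A$ and $B$ had the same colour, $h$ would vanish just before $X$ and would have sum zero on $X$. It would then vanish throughout $X$, which is impossible as $h(j_{t/2})\ne h(j_{t/2}-1)$.

For the second colouring, choose a power of two $N\in[n,2n)$ and a prime $p\in(2n^2,4n^2]$. For $0\le j\le\log_2N$, cut $[N]$ into $2^j$ equal intervals $X_{j,1},\dots,X_{j,2^j}$. Colour $A$ by the residues
\[
\sum_{a=1}^{2^j}a^u\sum_{i\in X_{j,a}}|A\cap[i]|\pmod p,\qquad0\le j\le\log_2N,\quad0\le u<2s.
\]
This uses $\exp(O(s\log^2n))$ colours.

Since $h\ne0$, there is a least $j$ for which the vector $v=(\sum_{i\in X_{j,a}}h(i))_a$ is nonzero. If $j>0$ and $v_a\ne0$, then $h$ has sum zero on the parent interval of $X_{j,a}$, and so takes both signs there. As $h$ changes sign $s-1$ times, there are at most $s-1$ such parents. Thus in all cases $v$ has between $1$ and $2s$ nonzero entries, each of modulus at most $n^2<p$. By Vandermonde's determinant, $\sum_aa^uv_a\not\equiv0\pmod p$ for some $0\le u<2s$. Hence $A$ and $B$ receive different colours.
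\end{proof}

\section{Concluding remarks and open problems}

We have shown that antiperiodic patterns of linear length force exponentially small density, and that this is impossible for patterns with unbounded arches. These results stop short of a full classification. Is it true that for every $t$ there are $c,C>0$ such that $\delta(n,n/2,P)\le2^{-cd}$ whenever $P$ is $d$-balanced, its arches have length at most $t$, and $n\ge Cd$? Our proof uses antiperiodicity to make the matrices $F_i$ real, and it does not settle this question.

It would also be interesting to find the best constant in the exponent of Theorem \ref{thm:zigzag}. The value given by our argument is very small. Is $\delta(n,n/2,Z_d)=n^{-d+o(1)}$ for each fixed $d$?

Finally, Theorem \ref{thm:zigzag} matches the greedy bound up to a constant in the exponent when $k/d$ is large and $\log(k/d)$ is comparable to $\log(n/d)$. For sparser layers a gap remains. Does $\delta(n,k,Z_d)\le(d/n)^{cd}$ hold whenever $Cd\le k\le n/2$?

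\end{document}
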